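# Effects of Thermal Fluctuations on Phase Transitions in Periodic Porous Media

Claude

*Autonomous unpublished manuscript*

*We determine, without the mean field approximation, the low temperature phase diagram of the Ising ferromagnet in a periodic field in any dimension $d\ge2$. The only exceptions are nongeneric fields and intertwined channels. A zero temperature transition survives if the pores that fill extend in at least two directions, and it disappears if they are bounded. For parallel channels it survives if a thermal bridge through the wall costs less than a kink in a channel, and it disappears if the bridge costs more. Arbitrarily weak randomness removes the transition in channels at low temperature, even in three dimensions. The proof rests on a Peierls bound that needs neither spin symmetry nor reflection positivity.*

## I. Introduction

A fluid in a porous solid is commonly modeled by an Ising ferromagnet in a site dependent field. Cieplak, Maritan, Swift, Toigo and Banavar [1] solved two such models, with periodic walls, in the mean field approximation. They found the same phase diagram topology as for random walls and concluded that the walls matter more than their randomness. They left open whether fluctuations change this picture.

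Rigorous results cover special situations. Pirogov–Sinai theory [2] applies when the pores form a single connected network. With infinitely many separate pores there are infinitely many ground states, and the Peierls condition fails. Theories of ground state selection [3] treat certain degeneracies, but not pores along which a kink has finite energy. The closest work is that of Nardi, Olivieri and Zahradník [4], who showed for alternating rows in $d=2$ that only one of the zero temperature coexistence lines persists. Cell-board and staggered fields have been treated by reflection positivity [5,6] and by uniqueness criteria [7]. We know of no criterion for a general periodic medium.

On the physical side, condensation in a single channel is rounded [8], and it has been argued that coupling between channels can restore a true transition [9]. Thermal couplings through narrow links also order arrays of fluid cells [10]. The model studied here has no direct interaction between pores, so any coupling must be generated by fluctuations of the walls.

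Our principal result decides which ground state transitions survive, in terms of the dimension of the pores and two zero temperature energies. It shows that three of the coexistence surfaces of Ref. [1] are absent at low temperature, that wider channels restore such a surface, and that randomness is then decisive. The main tool is a substitute for the chessboard estimate [11], obtained by sorting all translates of a contour.

## II. The Model and the Criterion for Coexistence

On $\mathbb Z^d$, $d\ge2$, consider

$$H=-J\sum_{\langle xy\rangle}\sigma_x\sigma_y-\sum_x(h_x+\mu)\sigma_x,\qquad J>0,\tag{1}$$

where $h$ is periodic under a lattice $\Lambda$ with $q$ sites per period.

We use the following standard facts [12]. The extreme Gibbs states $\nu^-_\mu\le\nu^+_\mu$ are periodic and tail trivial. For $\mu<\mu'$ one has $\nu^+_\mu\le\nu^-_{\mu'}$. The state $\nu^+$ is right continuous in $\mu$ and $\nu^-$ is left continuous. The Gibbs state is unique exactly when the pressure is differentiable in $\mu$.

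A *step* is a value $\mu_0$ at which more than one $\Lambda$-periodic configuration minimizes the energy. The minimizers are closed under sitewise maximum and minimum, so the minimal energy has a corner at each step and there are finitely many steps. A step is *simple* if it has exactly two minimizers, $\tau^-\le\tau^+$. Otherwise there is an ordered chain of three, which places $h$ on one of finitely many hyperplanes.

At a simple step, let $P$ be the set on which $\tau^+\ne\tau^-$. Its complement is the *wall* $W=W_+\cup W_-$, where both minimizers equal $\pm$ on $W_\pm$. The components of $P$ are the *pores*. They are all translates of one pore $P_0$, since otherwise reversing one class of them would give a third minimizer. The *rank* $r$ is the rank of the group $\Lambda_0$ of periods that preserve $P_0$.

Pores of rank one are *channels*. For them we assume that $\Lambda/\Lambda_0$ is torsion free, which means that no period along the axis permutes distinct channels.

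Write $\Delta(\tau;A)$ for the energy needed at $\mu_0$ to reverse a finite set $A$ in $\tau$. For $A\subset W$ put

$$E(A)=\Delta(\tau^-;A\cap W_+)+\Delta(\tau^+;A\cap W_-).\tag{2}$$

For channels we define two energies.

- The *bridge energy* $b$ is the minimum of $E(A)$ over connected sets $A\subset W$ adjacent to at least two pores.
- The *kink energy* $\kappa$ is half the limit, as $n\to\infty$, of the minimum of $\Delta(\tau^+;S)$ over finite $S\subset P_0$ that contain all sites of $P_0$ within distance $n$ of the origin.

Strengthening the fields on the wall increases $b$ strictly and leaves $\mu_0$ and $\kappa$ fixed. Thus $b=\kappa$ is nongeneric.

**Theorem 1.** *Let $\mu_0$ be a simple step. There is $m_0>0$ such that, for all large $\beta$, the following holds in the window $|\mu-\mu_0|<m_0$.*

*(i) If $r\ge2$, or if $r=1$ and $b<\kappa$, there is exactly one value $\mu_c$ with more than one Gibbs state. The mean magnetization of the pores jumps there by at least $1$, and $\mu_c\to\mu_0$ as $\beta\to\infty$.*

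*(ii) If $r=0$, or if $r=1$ and $b>\kappa$, the Gibbs state is unique.*

*Outside any fixed neighborhood of the steps, the Gibbs state is unique for all large $\beta$.*

**Theorem 2.** *Let $\mu_0$ be a simple step with $r\le1$. Add to $h$ independent, identically distributed, nonconstant fields $\zeta_x$ with $|\zeta_x|\le m_0/2$. There is $\beta_0$, depending on their law, such that for $\beta>\beta_0$ and every $\mu$ with $|\mu-\mu_0|<m_0/2$ the Gibbs state is almost surely unique.*

## III. Effects of Confinement in Columnar Media

The media of Ref. [1] are three dimensional and constant along the vertical axis. The field is $h_0>0$ on sites of type 0 and $-h_1<0$ elsewhere. In a columnar medium the torsion condition holds automatically.

The energy of a reversal is the sum of the in-plane energies of its layers, which are nonnegative by Lemma 1 below, plus $2J$ for each broken vertical bond. A channel of cross section $S$ therefore has

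$$\kappa=2J|S|,\qquad b\ge4J.$$

In particular, channels made of a single column fall under case (ii).

**The symmetric case.** The two types of columns form a checkerboard. Comparing the four periodic configurations gives three lines of simple steps.

- On $h_0=h_1<4J$ the whole lattice reverses, so $r=3$ and the transition survives.
- On $h_1=4J<h_0$ and on $h_0=4J<h_1$ the pores are single columns, so there is no transition at low temperature. This includes the point $h_0=6J$ of Fig. 3 of Ref. [1].

**The asymmetric case.** There is one column of type 0 in each $3\times3$ period. Every nonconstant pattern on the $3\times3$ torus breaks at least four bonds, and the pattern with only the 0 site up breaks exactly four. So the only minimizers are this pattern and the two constant ones.

- On $h_0=8h_1<4J$ and on $h_1=J/2$, $h_0>4J$ we have $r=3$, and both transitions survive.
- On $h_0=4J$, $h_1>J/2$ the pores are single columns, and the transition disappears.

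**Wider channels.** Take square channels of side $a$ in the field $-h_1$, separated by walls one site thick in a field $h_0>4J$. The walls are up in every minimizer. A planar set $S$ has perimeter at least $4\sqrt{|S|}$, so there is a simple step at $h_1=4J/a$. Here $\kappa=2Ja^2$.

A bridge within one column costs at least $2h_0+4J$, and a single site attains this value. A bridge meeting several columns costs at least $4h_0$, which is larger. Hence

$$\text{there is a transition if } h_0<(a^2-2)J,\quad\text{and none if } h_0>(a^2-2)J.$$

For $h_0=6J$ the threshold is $a=3$. By Theorem 2, arbitrarily weak randomness removes this transition at low temperature.

## IV. Effects of Fluctuations in the Pore Walls

We work on tori $\mathbb Z^d/\ell\Lambda$, with $N=\ell^d$ periods and $\ell$ large. The letters $C,c$ denote positive constants that depend only on the medium and the step. Write $m_x=\mu-\mu_0$, to which $\zeta_x$ is added in Theorem 2, and assume $|m_x|\le m_0$.

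The parameters are chosen in the following order: a small $\eta$, a small $\theta$, a small $m_0$, a large $M$, and finally a large $\beta$. An edge is *broken* if its two spins differ. A wall site is *flipped* if its spin differs from $\tau^\pm$.

**Lemma 1.** *There are $\delta>0$ and periodic numbers $K_{xy}\ge0$ and $g_x\ge\delta$ such that, up to a constant,*

$$H=\sum_{(x,y)}K_{xy}\,\mathbf 1[\sigma_x=+,\sigma_y=-]+\sum_{x\in W}g_x\mathbf 1[x\text{ flipped}]-\sum_xm_x\sigma_x .\tag{3}$$

*The first sum is over oriented edges, and $K_{xy}+K_{yx}=4J$. Inside $P$ we have $K_{xy}\ge\delta$. We have $K_{xy}=0$ whenever $(\sigma_x,\sigma_y)=(+,-)$ in $\tau^+$ or in $\tau^-$.*

*Proof.* At $\mu_0$, subtract $\delta$ for each broken pore edge and for each flipped site. For small $\delta$, the periodic minimizers are still $\tau^\pm$.

Apply the max-flow min-cut theorem on the finite graph $\mathbb Z^d/\Lambda$ [13]. The residual capacities express the energy above its minimum as a sum of nonnegative edge terms of the form in (3) and nonnegative single site terms. All these terms vanish on $\tau^\pm$, so the site terms can only penalize flipped wall sites.

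The rewriting only moves terms linear in the spins between edges and their endpoints. It therefore lifts to $\mathbb Z^d$. Adding back the subtracted terms gives (3). ∎

The same proof applies, with $P$ empty, at a value $\mu_0$ that is not a step.

Let $H_P$ be the part of (3) coming from edges inside $P$. The remaining edge and $g$ terms vanish when no site is flipped. If the flipped set is $A$, they equal $E(A)$ plus $4J$ for each edge of the following kinds:

- from $A\cap W_+$ to $A\cap W_-$;
- from $A\cap W_+$ to a plus pore site;
- from $A\cap W_-$ to a minus pore site.

Also $E(A)\ge\delta|A|$ and $E(A\cup A')\le E(A)+E(A')$, because $E$ is a sum of the $g_x$ and of nonnegative cut capacities.

Summing over the wall spins gives the pore spins the weight

$$w(\sigma)=\exp\Big[-\beta H_P(\sigma)+\beta\sum_{x\in P}m_x\sigma_x+F(\sigma)\Big],$$

where $e^F$ is the partition function of the wall. Let $\partial_x$ denote the difference between $\sigma_x=+$ and $\sigma_x=-$. Statements that involve $b$ are needed only for $r=1$.

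**Lemma 2.** *(a) Sample the wall twice independently, with arbitrary pore spins. Let $\mathcal D$ be the set of sites flipped in at least one sample. Then $A_1,\dots,A_k$ are components of $\mathcal D$ with probability at most $\prod_i3^{|A_i|}e^{-\beta(1-\eta)E(A_i)}$.*

*(b) $|\partial_xF|\le\log2$.*

*(c) $\partial_x\partial_yF\ge0$. The sum of $\max\partial_x\partial_yF$ over all $y$ that lie in another pore, or at distance more than $C$ from $x$, is at most $Ce^{-\beta(1-\eta)b}$.*

*(d) Let $A\subset W$ be connected, of bounded size, and adjacent to $x$ and $y$. Suppose that, apart from $x$ and $y$, all pore neighbors of $A\cap W_+$ are minus and all those of $A\cap W_-$ are plus. Then $\partial_x\partial_yF\ge\frac18e^{-\beta(1+\eta)E(A)}$.*

*Proof.* Removing a union $A$ of flipped components multiplies the weight by at least $e^{\beta(1-\eta)E(A)}$, provided $2m_0\le\eta\delta$. Each site of $\mathcal D$ is flipped in one of three ways, and subadditivity of $E$ gives (a).

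It follows that a bounded set contains no flipped site with probability at least $1/2$. When no wall neighbor of $x$ is flipped, the wall energy does not depend on $\sigma_x$. This gives (b).

For (c) and (d), take one sample with $(\sigma_x,\sigma_y)=(+,+)$ and one with $(-,-)$. Fix the set on which they agree, and their values on it. On the disagreement set together with $x$ and $y$, the half differences $t$ form a zero field Ising ferromagnet with coupling $2J$. Let $\chi\ge0$ be its correlation $\langle t_xt_y\rangle$. The pair of samples with $(+,-)$ and $(-,+)$ has the same decomposition, with $t_x=-t_y$. Therefore

$$1-e^{-\partial_x\partial_yF}=\mathbb E\,\frac{2\chi}{1+\chi}\ \ge\ 0 .$$

Now $\chi=0$ unless a component of $\mathcal D$ is adjacent to both $x$ and $y$. For the sites $y$ in (c), such a component has $E\ge b$. There are at most $C^k$ connected sets of size $k$ through a site, and $E\ge\delta k$ on them. Summing the bound (a) gives (c).

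In (d), consider the event that near $A$ the second sample flips exactly $A\cap W_+$ and the first flips exactly $A\cap W_-$. Its probability is at least $\frac14e^{-\beta(1+\eta)E(A)}$. On this event $A$ lies in the disagreement set, so Griffiths' inequality gives $\chi\ge(\tanh2\beta J)^{|A|+1}\ge1/3$. ∎

**Cuts in periodic graphs.** Let $\mathbb Z^D$ act freely, with finite quotient, on a connected graph. Since $\mathbb Z^D$ is finitely presented, the cycles of the graph are generated by those of length at most some $R$. We follow Ref. [14] and group the edges on which a gradient is nonzero into components, joining edges within distance $R$. The restriction of the gradient to a component has zero sum around each generating cycle, so it is again a gradient. This has two consequences.

- A minimal cut is a single component. There are thus at most $C^k$ minimal cuts of size $k$ through a site.
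- If $D\ge2$, a finite component of size $k$ is the gradient of a function whose support lies within distance $Ck$ of it.

**Channels.** For $r=1$ write $\Lambda=\mathbb Zv\oplus\Lambda_1$, with $\Lambda_0=\mathbb Zv$. Let $z$ be the linear function with $z(v)=1$ that vanishes on $\Lambda_1$.

A *kink* is a minimal cut between the two ends of a channel, oriented away from the end $z=-\infty$. An *antikink* has the opposite orientation. Let $\kappa_+$ and $\kappa_-$ be the minima of $\sum_eK_e$ over kinks and antikinks. By (3), $\kappa_++\kappa_-=2\kappa$.

Divide each channel into *slices* $k\rho\le z<(k+1)\rho$. The integer $\rho$ is so large that edges join only equal or consecutive slices. A slice is *pure* if $\sigma$ is constant on it. An impure slice has a broken edge within distance $C$.

Group the slices into *segments* of $L$ slices, and take $\ell$ to be a multiple of $\rho L$. A segment is *dirty* if it contains more than $\theta L$ broken edges. Otherwise it has at most $C(\theta L+1)$ impure slices.

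By Lemma 2(b), making a dirty segment all plus multiplies $w$ by at least $\exp[\beta(\delta\theta L-C-Cm_0L)-CL]$. For $m_0\ll\theta$ and large $L$ and $\beta$, whatever the other pore spins,

$$\text{total weight of the dirty states of a segment}\ \le\ e^{-L}\times\text{weight of its all plus state}.\tag{4}$$

## V. A Peierls Bound without Symmetry

In this section and the next, $m_x$ is constant.

Given configurations $\sigma^1,\dots,\sigma^n$, let $\sigma^{(i)}_x$ be the $i$th largest of $\sigma^1_x,\dots,\sigma^n_x$. The *gain* of a function $f$ under this sorting is $\sum_if(\sigma^{(i)})-\sum_if(\sigma^i)$. Sorting can be carried out by repeatedly replacing a pair by its maximum and minimum. So the gain is nonnegative when all $\partial_x\partial_yf\ge0$, and it is zero for linear $f$.

We use the extension of the Ahlswede–Daykin inequality due to Rinott and Saks and to Aharoni and Keich [15]. For nonnegative functions $f_i,f_i'$ it states that

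$$\prod_if_i(\sigma^i)\le\prod_if'_i(\sigma^{(i)})\ \text{ for all }\sigma^1,\dots,\sigma^n\quad\Longrightarrow\quad\prod_i\sum_\sigma f_i(\sigma)\le\prod_i\sum_\sigma f'_i(\sigma).\tag{5}$$

Let $B$ be a set of oriented pore edges, and let $k_{xy}$ be the number of its members that are translates of $(x,y)$. Call $B$ *balanced* if

$$k_{xy}-k_{yx}=\varphi(x)-\varphi(y)$$

for some periodic integer function $\varphi$ on $P$. This holds when $B$ represents the gradient of a finitely supported function, or of any function on the torus: take for $\varphi$ the sum of its translates. The defining condition is additive in $B$.

**Lemma 3.** *Let $B$ be balanced. Let $\mathcal A$ be an event on which $(\sigma_x,\sigma_y)=(+,-)$ for all $(x,y)\in B$. Suppose that $F$ gains at least $NG$ for every family consisting of one configuration from each of the $N$ translates of $\mathcal A$ and any further configurations. Then*

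$$\mathbb P(\mathcal A)\le e^{-G}\prod_{e\in B}2^qe^{-\beta(1-\eta)K_e}.\tag{6}$$

*The value $G=0$ is always allowed.*

*Proof.* For $\min\varphi<l\le\max\varphi$, let $\xi^l$ be the periodic configuration that is plus exactly where $\varphi<l$. The quotient $P/\Lambda$ is connected, so the number $k$ of these configurations is at most $|B|$.

Sort the $\xi^l$ together with one configuration from each translate of $\mathcal A$. If $n_{xy}$ members of the family show $(+,-)$ on $(x,y)$, sorting lowers the total energy of this edge by $4J\min(n_{xy},n_{yx})$. By construction,

$$n_{xy}\ge\bar n_{xy}:=k_{xy}+(\varphi(y)-\varphi(x))_+ ,$$

and balance says that $\bar n_{xy}=\bar n_{yx}$. The decrease is therefore at least $K_{xy}\bar n_{xy}+K_{yx}\bar n_{yx}$. Summing over the edges, the total of $H_P$ decreases by at least

$$N\sum_{e\in B}K_e+\sum_lH_P(\xi^l).$$

Apply (5). The $f_i$ are $w$ restricted to the translates of $\mathcal A$ and to the single configurations $\xi^l$. Each $f'_i$ is the same constant multiple of $w$. With $Z=\sum w$, this gives

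$$\mathbb P(\mathcal A)^N\le e^{-NG-\beta N\sum_BK_e}\prod_l\frac{Z}{w(\xi^l)e^{\beta H_P(\xi^l)}} .$$

By (3), $Z\le(2e^{\beta m_0})^{qN}$. Keeping only the unflipped wall shows that each denominator is at least $e^{-\beta m_0qN}$. Now take $N$th roots, and use $k\le|B|$ and $2qm_0\le\eta\delta$. The last assertion follows from Lemma 2(c). ∎

For channels we need a strictly positive gain from the walls.

**Lemma 4.** *Let $r=1$ and $\epsilon=ce^{-\beta(1+\eta)b}$. There are a sign $s$, distinct vectors $u_1,\dots,u_j\in\Lambda_1$ with $j\ge2$, and finite nonempty sets $X^i\subset P_0+u_i$ with the following property.*

*Say that a configuration shows the pattern $\pi\in\{\pm\}^j$ at $\lambda\in\Lambda$ if it equals $\pi_i$ on $X^i+\lambda$ for every $i$. Let $n_i(\lambda)$ be the number of members of a family that show at $\lambda$ a nonconstant pattern with $\pi_i=s$. Then $F$ gains at least $\epsilon\sum_\lambda\min_in_i(\lambda)$.*

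*Proof.* Take a bridge of energy $b$. Call the components of its intersections with $W_+$ and $W_-$ its *pieces*. The energy $E$ is additive over pieces.

Let $A$ be a shortest chain of adjacent pieces that touches two pores, so that $E(A)\le b$. Either $A$ is a single piece, or its two end pieces touch one pore each and the other pieces touch none. Let $X$ be the set of pore neighbors of $A$, and let the $X^i$ be its parts in the different pores.

We define a local function $U$ in two cases.

1. All pieces that touch pores lie in $W_{-s}$ for one sign $s$. Let $U$ be the indicator that $\sigma=s$ on $X$.
2. Otherwise $j=2$, with $X^1$ adjacent to a piece in $W_+$ and $X^2$ to a piece in $W_-$. Let $\alpha_1$ indicate that $X^1$ is all minus and $\alpha_2$ that $X^2$ is all plus. Put $U=\alpha_1+\alpha_2-\alpha_1\alpha_2$ and $s=+$.

In both cases $\partial_x\partial_yU\in\{0,1\}$. When it equals $1$, Lemma 2(d) applies to $A$. The one exception is case 2 with $x,y$ in the same $X^i$, where it applies to the corresponding end piece.

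A site belongs to at most $|X|$ translates of $X$. For $c=1/(8|X|)$, all mixed differences of $F-\epsilon\sum_\lambda U_\lambda$ are therefore nonnegative, where $U_\lambda$ is the translate of $U$. It remains to bound the gain of $U$.

In case 1, the sorted configurations are nested. The gain is the minimum over $x\in X$ of the number of members with $\sigma_x=s$ and $U=0$. This is at least $\min_in_i$.

In case 2, let $a_i$ be the number of members with $\alpha_i=1$. After sorting, $\alpha_1=1$ on at least the lowest $a_1$ members and $\alpha_2=1$ on at least the highest $a_2$. So the sorted sum of $U$ is at least $\min(n,a_1+a_2)$. The gain is thus at least the smaller of the number of members with $\alpha_1=\alpha_2=1$ and the number with $\alpha_1=\alpha_2=0$. This is again at least $\min_in_i$. ∎

## VI. Phase Coexistence

Assume the hypothesis of Theorem 1(i). We introduce a graph whose vertices carry labels $\pm$ and possibly marks.

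For $r\ge2$ the graph is $P$ itself. The labels are the spins, and there are no marks.

For $r=1$ choose $\eta$ with $(1+\eta)b<(1-\eta)\kappa$, and put $L=\lceil M/\epsilon\rceil$. The vertices are the segments, indexed by $(u,k)\in\Lambda_1\times\mathbb Z$. There are two kinds of edges.

- *Axial* edges join consecutive segments of a channel.
- For each $(u,k)$, the $j$ segments $(u+u_i,k)$ form a *clique*, and each pair of them is joined by an edge.

A dirty segment is marked and has label $+$. Any other segment takes the label of its first pure slice. It is marked, and called *split*, if it has pure slices of both signs.

In both cases each component of the graph, which we call a *sheet*, is periodic in at least two directions.

Join marked vertices and edges with unequal labels when they are within distance $R$, where $R\ge2$ is as in Sec. IV. The resulting components are the *contours*, and $|\Gamma|$ counts their edges and marks. Edges are oriented from $+$ to $-$.

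Balance is defined as before, using the translations of this graph. For $r=1$ these act transitively on the vertices. Balance then means that each type of edge occurs equally often in its two orientations.

**Lemma 5.** *For any $p>0$, the parameters can be chosen so that every balanced family $\Gamma$ of contours is present with probability at most $p^{|\Gamma|}$, throughout the window.*

*Proof.* For $r\ge2$ this is (6) with $G=0$.

Let $r=1$. At the cost of a factor $C^{|\Gamma|}$, fix the labels and the kinds of marks within distance $R$ of $\Gamma$. Suppose that $\Gamma$ has $k_1$ axial edges, $k_2$ split segments, $k_3$ cliques with nonconstant labels, and $k_4$ dirty segments. Then $|\Gamma|\le C(k_1+k_2+k_3+k_4)$.

By (4), we may make the dirty segments all plus and extract a factor $e^{-Lk_4}$. No label changes.

*Axial edges and split segments.* Between a pure plus slice and a later pure minus slice there is a kink all of whose edges show $(+,-)$. The same holds with the signs reversed for an antikink.

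Each axial edge of $\Gamma$ thus provides one cut, lying between the first pure slices of its two segments. A split segment whose successor has the same label provides a kink and an antikink. These cuts have no edges in common, and their number is $k\ge(k_1+k_2)/2$.

By balance, kinks and antikinks are equally numerous. The orbit counts of a kink and an antikink add up to those of a finitely supported gradient. So the union $B$ of the cuts is balanced.

Each cut has $CL$ possible positions. Summing the factors in (6) over all choices of the cuts gives at most $(CLe^{-\beta(1-\eta)\kappa})^k$.

*Cliques.* By balance, the number of cliques of $\Gamma$ whose $i$th label is $s$ does not depend on $i$. It is therefore at least $k_3/j$.

To a clique $(u,k')$ belong the $\rho L$ translations $\lambda=u+tv$ with $k'\rho L\le t<(k'+1)\rho L$. If none of its segments is split, all but $C(\theta L+1)$ of these place $X$ inside pure slices of the clique. The configuration then shows the pattern of the labels. At most $jk_2$ cliques contain a split segment.

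Now take one configuration from each translate of the event. Without the exceptions just listed we would have $n_i(\lambda)\ge\rho Lk_3/j$ for every $i$ and $\lambda$. The total number of exceptions, over all members and all $\lambda$, is at most $N[C(\theta L+1)k_3+\rho Ljk_2]$. For small $\theta$, Lemma 4 therefore allows

$$G=\epsilon\rho L\,\big(k_3/2j-jk_2\big).$$

Since $M\le\epsilon L\le M+1$, the probability of $\Gamma$ is at most

$$C^{|\Gamma|}\,e^{-Lk_4}\,\big(CLe^{-\beta(1-\eta)\kappa}\big)^{(k_1+k_2)/2}\,e^{CMk_2}\,e^{-cMk_3}.$$

First choose $M$ large. Then let $\beta\to\infty$, so that $Le^{-\beta(1-\eta)\kappa}\to0$. ∎

**Passage to infinite volume.** Call a contour on the torus *small* if its size is below a sufficiently small fraction of $\ell$; the fraction may depend on $L$. A small contour lifts to the infinite graph, so it is balanced by Sec. IV. The family of all contours is balanced. Hence the family of all large contours is balanced too.

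For large $\ell$ there are at most $C^k$ families of large contours of total size $k$. By Lemma 5, the probability that a large contour exists tends to zero.

The torus measures converge at every $\mu$ with a unique Gibbs state, that is, at all but countably many $\mu$. The states $\nu^\pm_\mu$ are limits of those states. So bounds on local events pass to $\nu_\mu^\pm$. In these states all contours are almost surely finite, and finite families obey Lemma 5.

**The jump.** The *hull* of a contour is its union with the support of the function of which it is the gradient. The expected number of hulls containing a given vertex is at most $\sum_k(Ck)^d(Cp)^k\le C'p$.

All vertices of a sheet outside the hulls are unmarked and have a common label $s_\infty$. This label does not change when finitely many spins are altered. By tail triviality and periodicity, it is nonrandom and the same for all sheets.

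The mean pore magnetization of $\nu^\pm_\mu$ is thus within $C(p+\theta)<1/2$ of $+1$ or of $-1$, for every $\mu$ in the window. At a fixed $\mu\ne\mu_0$, Lemmas 1 and 2(a) with $P$ empty show that for large $\beta$ it has the sign of $\mu-\mu_0$.

By monotonicity and one sided continuity, there is a point $\mu_c$ at which it is at most $-1/2$ in $\nu^-$ and at least $1/2$ in $\nu^+$. Moreover $\mu_c\to\mu_0$. Both states have $s_\infty=+$ above $\mu_c$ and $s_\infty=-$ below it.

## VII. Absence of Coexistence

We use disagreement percolation [16] for two independent samples $\sigma,\sigma'$, in two forms.

- If, under $\nu^+\otimes\nu^-$, there is almost surely no infinite path on which $\sigma\ne\sigma'$, then $\nu^+=\nu^-$.
- For two samples on the same torus, exchanging them on a disagreement cluster shows that the covariance of $\sigma_x$ and $\sigma_y$ is at most twice the probability of a disagreement path from $x$ to $y$. A uniform bound on the mean cluster size thus bounds the second derivative of the pressure, and gives uniqueness.

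For $r=1$ we rescale the axial direction so that a segment has length one. A unit cube then contains $O(L)$ sites.

Each path will be covered by a chain of random *objects*, with consecutive objects within some distance $D$. An object has a size $k\ge1$, a diameter at most $Dk$, and a weight. The objects of a chain will be present with probability at most the product of their weights. Put

$$\Sigma=\sup_{\text{unit cubes}}\ \sum_{\text{objects meeting the cube}}k^d\times\text{weight}.$$

An object of size $k$ is within distance $D$ of at most $C(D)k^d$ cubes. If $C(D)\Sigma<1$, the sum over chains is therefore a convergent geometric series. There is then no infinite chain, and the mean number of cubes reached is bounded.

### Bounded pores, and fields away from the steps

If $r=0$ or $P$ is empty, the objects are the components of $\mathcal D$, and Lemma 2(a) gives $\Sigma\to0$ as $\beta\to\infty$.

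For very large $|\mu|$, a spin opposes the field with conditional probability at most $e^{-2\beta}$, and the disagreements do not percolate. Compactness now gives the last assertion of Theorem 1.

### Channels with $b>\kappa$

Choose $\eta$ and $\kappa'$ with $(1+\eta)\kappa<\kappa'<(1-\eta)b$. Let $R_1$ be a large constant, and let $L$ be a multiple of $3R_1$ of order $e^{\beta\kappa'}$.

An *agreement stretch* is a sequence of $R_1$ consecutive slices on which $\sigma=\sigma'$. A segment is *open* if it contains no agreement stretch. A component of $\mathcal D$ is *heavy* if $E\ge b$.

The other components have bounded size and touch at most one pore. A disagreement path that avoids heavy components therefore follows one channel, and it cannot pass an agreement stretch. So we may take the open segments and the heavy components as objects. The heavy components contribute at most $CLe^{-\beta(1-\eta)b}$ to $\Sigma$, and this tends to zero.

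Lemma 2(a) holds for any pore spins. It therefore suffices to show that a segment is open with small probability, conditionally on all pore spins outside it in both samples. Below, $\mathbb P$ denotes this conditional law.

Divide the segment into *blocks* of $3R_1$ slices. For blocks $i<k$, let $\mathcal A_{ik}$ be the event that the segment is open and that $\sigma=+$, $\sigma'=-$ on both blocks. Let $\mathcal B_{ik}$ be the event that the first agreement stretch lies in block $i$ and the last lies in block $k$. The events $\mathcal B_{ik}$ are disjoint.

Take two pairs $(\sigma,\sigma')$ and $(\xi,\xi')$ in $\mathcal A_{ik}$. Exchange $\sigma$ and $\xi'$ strictly between the two blocks. Within each block, interpolate by an optimal kink or antikink placed in the middle third. Call the results $\tilde\sigma$ and $\tilde\xi'$.

This map is injective, and both $(\tilde\sigma,\sigma')$ and $(\xi,\tilde\xi')$ belong to $\mathcal B_{ik}$. Its effect on the product of the weights is as follows.

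- The total of $H_P$ increases by $2\kappa_++2\kappa_-=4\kappa$.
- The field terms cancel, except for at most $C\beta m_0$ from the two blocks.
- Under the exchange, the total of $F$ changes by at most $\sum\max\partial_x\partial_yF$, where $x$ runs over the exchanged sites and $y$ over the others. By Lemma 2(b,c), this is at most $C+CLe^{-\beta(1-\eta)b}$, which is bounded. The changes within the blocks add another constant.

Hence $\mathbb P(\mathcal A_{ik})^2\le Ce^{4\beta(1+\eta)\kappa}\,\mathbb P(\mathcal B_{ik})^2$. Taking square roots and summing,

$$\sum_{i<k}\mathbb P(\mathcal A_{ik})\le Ce^{2\beta(1+\eta)\kappa}.$$

The same bound holds with the two samples interchanged.

Suppose the segment is open and is dirty in neither sample. For small $\theta$, at least half of its blocks are then constant in both samples, necessarily with opposite signs. So at least $cL^2$ of the events $\mathcal A_{ik}$, or of their counterparts, occur. Together with (4), this gives

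$$\mathbb P(\text{open})\le CL^{-2}e^{2\beta(1+\eta)\kappa}+2e^{-L}\longrightarrow0 .$$

This proves Theorem 1(ii).

### Uniqueness for $\mu\ne\mu_c$

In case (i), let $\mu>\mu_c$; the other side is symmetric. Both $\nu^+$ and $\nu^-$ have $s_\infty=+$.

For $r=1$, define a *run* to be a maximal sequence of impure slices flanked by two pure plus slices. Making a run $O$ all plus lowers $H_P$ by at least $c|O|$. By Lemma 2(b), a given family of runs is therefore present with probability at most $\prod(Ce^{-c\beta})^{|O|}$.

Let $\mathcal T$ be the union, over both samples, of the runs and the flipped wall sites. Cover a finite set $Y$ by runs and flipped components, and sum over the coverings using Lemma 2(a). This gives

$$\mathbb P(Y\subset\mathcal T)\le(Ce^{-c\beta})^{|Y|}.\tag{7}$$

For $r\ge2$, every minus pore site lies in a hull. For $r=1$, enlarge the hulls by one segment in each axial direction. A minus site outside the enlarged hulls lies in an impure slice, and the nearest pure slices on both sides are plus. It therefore lies in a run.

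Thus every disagreement site belongs either to a hull of one of the samples or to $\mathcal T$. As objects we take the hulls and disjoint paths of $R_2$ sites in $\mathcal T$. By the Cauchy–Schwarz inequality, the square roots of the bounds in Lemma 5 and (7) serve as weights. So

$$\Sigma\le C\sqrt p+CL\,(Ce^{-c\beta/2})^{R_2},$$

where $L=1$ if $r\ge2$.

Fix $R_2$, independently of $M$, so that the second term tends to zero as $\beta\to\infty$. This fixes $D$. Then choose $p$ small. There is no infinite disagreement path, and the proof of Theorem 1 is complete. ∎

## VIII. Effects of Randomness

We now prove Theorem 2. Lemma 2 allows site dependent $m_x$, so the case $r=0$ is unchanged. For $r=1$ we use the open segments and heavy components of Sec. VII, now with $L$ independent of $\beta$. The heavy components are then rare for any value of $b$.

Since $\zeta_x$ is nonconstant, there is $\gamma>0$ such that, for every $\mu$, one of the events $m_x\ge\gamma$ and $m_x\le-\gamma$ has probability at least $\gamma$. Suppose it is the first; the other case is symmetric.

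Let $n_0$ be a multiple of $R_1$. Call $n_0$ consecutive slices *favorable* if $m_x\ge\gamma$ throughout them. Compare a configuration on favorable slices with the all plus state. Whatever the other pore spins, the probability of at least $n_0/2R_1$ minus spins there is at most

$$C^{n_0}\,e^{\beta(C-\gamma n_0/R_1)} .$$

Fix $n_0>CR_1/\gamma$, so that this tends to zero as $\beta\to\infty$. If neither sample has that many minus spins, some $R_1$ consecutive slices are plus in both, and the segment is not open.

Given $p$, choose $L$ so that a segment contains $n_0$ favorable slices with probability at least $1-p/2$. These events are independent for different segments. For large $\beta$, the disorder average of the probability that $k$ given segments are open is then at most $p^k$.

The averaged susceptibility is therefore bounded throughout the window, and the quenched pressure is differentiable. This implies $\nu^+=\nu^-$ almost surely [17]. ∎

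The mechanism is that of Imry and Ma [18], acting inside each channel. The disorder breaks a channel into domains whose length stays finite as $T\to0$, while the coupling through the wall vanishes. In the periodic medium the domain length grows like $e^{\beta\kappa}$, and it can overcome a coupling of order $e^{-\beta b}$.

In summary, fluctuations make a qualitative difference to the liquid–vapor phase diagrams of Ref. [1]. At low temperature the topology is fixed by the rank of the pores and, for channels, by the sign of $\kappa-b$. A periodic medium and an arbitrarily weak random perturbation of it can have different topologies in three dimensions. The analysis does not cover the zero temperature triple points, the borderline $b=\kappa$, channels permuted by axial periods, or temperatures near the critical lines. Disorder in pores of higher rank and the spin-1 model of helium mixtures are also not treated.
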